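\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\hh}{\tfrac12}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Duf}{Duf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

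\begin{document}

\title[The Weil algebra of an arbitrary Lie algebra]
{The non-commutative Weil algebra\\ of an arbitrary Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any finite-dimensional Lie algebra in characteristic zero, and
let $t\in S^2\g$ be an invariant tensor, possibly degenerate. We make
$\W=U\g\otimes\Cl(\g^*,t)$ into a $\g$-differential algebra, and construct an
isomorphism of $\g$-differential spaces $\Q$ from its commutative counterpart
$W$ onto $\W$. We prove that $\Q$ is multiplicative up to an equivariant
homotopy. This removes the invariant scalar product from the theorem of
Alekseev and Meinrenken, and places it in one family with the Duflo theorem
for Lie algebra cohomology. If $t$ is non-degenerate, $\Q$ extends to an
equivariant $A_\infty$-isomorphism. In general it does not: for every
non-abelian nilpotent Lie algebra, the differential graded algebras
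$C(\g,S\g)$ and $C(\g,U\g)$ fail to be quasi-isomorphic.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g$ be a finite-dimensional Lie algebra over a field $\F$ of
characteristic zero. Duflo \cite{du} corrected the symmetrization map to an
isomorphism of $\g$-modules $\Duf\colon S\g\to U\g$ that is multiplicative on
invariants. His theorem has been extended in two directions. First, invariants
may be replaced with cohomology: for every $\g$, the map $\Duf$ induces a ring
isomorphism $H(\g,S\g)\cong H(\g,U\g)$. This is due to Kontsevich, Shoikhet
and Pevzner--Torossian \cite{ko,sh,pt}; see \cite{lsx} for recent
generalizations. Second, for the Lie algebra of a compact group, Alekseev and
Meinrenken \cite{am1} extended $\Duf$ to an isomorphism of $\g$-differential
spaces from the Weil algebra onto $U\g\otimes\Cl(\g)$, and showed that it is
multiplicative up to an equivariant homotopy. In \cite{am2} they carried the
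theory over to Lie algebras with a non-degenerate invariant scalar product,
and left open how the remaining Lie algebras fit into it.

In this paper we dispense with the scalar product. Let $e_a$ be a basis of
$\g$, with structure constants $f_{ab}^c$, and let $t=t^{ab}e_a\otimes e_b$ be
any invariant symmetric tensor. We regard $t$ as a bilinear form on $\g^*$ and
put
$$ \W=U\g\otimes\Cl(\g^*,t),\qquad W=S\g\otimes\wedge\g^*. $$
Denote the generators of $\W$ by $u_a$ and $x^a$. We show that the formulas
$$ \dd x^a=t^{ab}u_b-\hh f^a_{bc}x^bx^c,\qquad \dd u_a=f^c_{ba}x^bu_c $$
make $\W$ into a $\g$-differential algebra, although $\dd$ need not be the
commutator with a Dirac element. The same formulas define a differential on
$W$. For non-degenerate $t$ one obtains the two Weil algebras of
\cite{am1,am2}. For $t=0$ one obtains the Chevalley--Eilenberg algebras
$C(\g,U\g)$ and $C(\g,S\g)$.

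Our first main result (Theorems \ref{th:chain} and \ref{th:ring}) is that for
\emph{every} pair $(\g,t)$ the map
$$ \Q=(\Duf\otimes q)\circ\exp(\hh r^{ab}\iota_a\iota_b)\colon W\to\W $$
is an isomorphism of $\g$-differential spaces, multiplicative up to an
equivariant homotopy. Here $q$ is the Chevalley map, and $r$ is the dynamical
$r$-matrix of \cite{am1}, written in terms of $t$. As a consequence, $\Q$
induces ring isomorphisms
$$ H\big((W\otimes B)_{\h\text{-basic}}\big)\cong
   H\big((\W\otimes B)_{\h\text{-basic}}\big) $$
for all subalgebras $\h\subseteq\g$ and all $\h$-differential algebras $B$.
Both of the extensions of Duflo's theorem recalled above are special cases.

The homotopy is built from a solution of the Kashiwara--Vergne equations
\cite{kv,am3,at}, so that we do not obtain a new proof of Duflo's theorem. For
$t=0$ it is the homotopy found in \cite{am3}. The new point is that the same
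operator accounts for all the terms coming from the Clifford algebra. We prove
this by a uniqueness argument, similar in spirit to Naef's theorem \cite{na}
that a universal Poisson bracket is determined by its moment map.

The best statement one could hope for is that $\Q$ is multiplicative up to
\emph{all} higher homotopies, that is, extends to an $A_\infty$-isomorphism.
For non-degenerate $t$ we show that this is so (Theorem \ref{th:ainf}), by
adapting the rigidity argument of \cite{am2}. For $t=0$, the question of
higher homotopies was raised in \cite{am3}. Alm \cite{alm}, Alm--Merkulov
\cite{alme} and Felder \cite{fe} proved that there is no extension given by
\emph{universal} formulas, independent of $\g$. This leaves room for an
extension for each individual Lie algebra, and for reductive $\g$ the two
algebras are indeed quasi-isomorphic. Our second main result
(Theorem \ref{th:no}) is that for every non-abelian nilpotent Lie algebra there
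is no quasi-isomorphism whatsoever between $C(\g,S\g)$ and $C(\g,U\g)$. Thus the
$A_\infty$-version of the Duflo theorem is false, already for the
three-dimensional Heisenberg algebra.

We work with polynomial coefficients throughout; the algebras of distributions
that also appear in \cite{am1} are not considered.

\section{Review of $\g$-differential algebras}
In this section we fix our terminology. Vector spaces are $\Z_2$-graded, and
commutators, derivations and tensor products obey the sign rule. Repeated
indices referring to the basis of $\g$ are summed. The letters $i,j$ label
tensor factors, and are summed only where indicated.

\subsection{$\g$-differential spaces}
A \emph{$\g$-differential space} is a vector space with odd operators
$\dd,\iota_a$ and even operators $L_a$ such that
$$ \dd^2=0,\quad [\dd,\iota_a]=L_a,\quad [L_a,\iota_b]=f_{ab}^c\iota_c,\quad
[\iota_a,\iota_b]=0. $$
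It is a \emph{$\g$-differential algebra} if it is an algebra on which these
operators act as derivations. An element is \emph{basic} if it is annihilated
by all $\iota_a$ and $L_a$. Tensor products of $\g$-differential spaces, and
spaces of linear maps between them, are again $\g$-differential spaces. A
\emph{homomorphism} is an even, closed, basic linear map. Two homomorphisms are
\emph{$\g$-homotopic} if their difference is $[\dd,h]$ for an odd basic map
$h$. We denote the multiplication map of an algebra by $m$.

\subsection{$A_\infty$-morphisms}
An \emph{$A_\infty$-morphism} between differential algebras $\A,\A'$ is a
morphism of their bar constructions as differential coalgebras. Equivalently,
it is a sequence of maps $\Phi_n\colon\A^{\otimes n}\to\A'$, of parity $n-1$,
such that
\begin{equation}\label{eq:ainf}
[\dd,\Phi_n]=\sum_{i+j=n-2}\pm\,\Phi_{n-1}\circ(1^{\otimes i}\otimes m\otimes
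1^{\otimes j})+\sum_{i+j=n}\pm\, m\circ(\Phi_i\otimes\Phi_j)
\end{equation}
with the usual signs; see \cite{le}. For $n=2$ the right hand side is, up to
sign, $\Phi_1\circ m-m\circ(\Phi_1\otimes\Phi_1)$. If \eqref{eq:ainf} holds for
all indices less than $n$, then its right hand side for the index $n$ is
closed. The morphism is an \emph{isomorphism} if $\Phi_1$ is bijective, and we
call it \emph{equivariant} if all $\Phi_n$ are basic.

For $\Z$-graded algebras, a \emph{$\Z$-graded} $A_\infty$-morphism is one in
which $\Phi_n$ has degree $1-n$. Two $\Z$-graded differential algebras are
\emph{quasi-isomorphic} if they are connected by a chain of homomorphisms
inducing isomorphisms in cohomology. This is the case if there is a
$\Z$-graded $A_\infty$-isomorphism between them \cite{le}.

\section{The Weil algebras of a pair $(\g,t)$}
In this section we construct $W$ and $\W$ as members of a one-parameter family.

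\subsection{The family $\W_s$}
The invariance of $t$ is expressed by the equation
\begin{equation}\label{eq:inv}
t^{ab}f^c_{bd}=f^a_{db}\,t^{bc}.
\end{equation}
It implies that the invariant tensor
$$ \varphi^{abc}=t^{ap}t^{bq}f_{pq}^c $$
is totally skew-symmetric. For $M\in\End(\g)$ we write
$(Mt)^{ab}=M^a_c\,t^{cb}$. Again by invariance, the transpose of the tensor
$\ad_{\xi_1}\cdots\ad_{\xi_k}t$ is $(-1)^k\ad_{\xi_k}\cdots\ad_{\xi_1}t$.

For $s\in\F$ let $\W_s=U_s\otimes\Cl_s$, where $U_s$ has even generators $u_a$
and $\Cl_s$ has odd generators $x^a$, with relations
$$ [u_a,u_b]=s f_{ab}^cu_c,\qquad [x^a,x^b]=s\,t^{ab}. $$
Thus $\W=\W_1$ and $W=\W_0$. The generators of $W$ will be denoted $v_a,y^a$.
The adjoint and coadjoint actions define derivations $L_a=L_a^S+L_a^\wedge$ of
$\W_s$, where the two summands act on the two factors. The derivations
$\iota_a$ are given by $\iota_ax^b=\delta_a^b$ and $\iota_au_b=0$.

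We use symmetrization on both factors to identify each $\W_s$, as a vector
space, with $S\g\otimes\wedge\g^*$. Then $\iota_a$ and $L_a$ do not depend on
$s$. All operators considered below depend polynomially on $s$ when applied to
a fixed element.

Let $X^a=\p/\p v_a$ and $X=X^ae_a$. Any formal power series $F$ on $\g$ defines
an operator $F(X)$ on $S\g$, and $[F(X),v_a]=(\p_aF)(X)$. If $\xi\in\g$ is a
formal variable and $v_\xi=\xi^av_a$, then
$F(X)e^{v_\xi}=F(\xi)e^{v_\xi}$. We have
$$ L_a^S=f_{ab}^cv_cX^b,\qquad L_a^\wedge=-f_{ab}^cy^b\iota_c. $$
The Koszul differential on $\wedge\g^*$ is
$\dd_\wedge=-\hh f_{ab}^cy^ay^b\iota_c$.

We recall the standard formulas for the products (cf.\ \cite{am1}). Superscripts
$L$ and $R$ indicate left and right multiplication. The product of $\Cl_s$ is
$m_\wedge\circ\exp(-\frac s2t^{ab}\iota_a^1\iota_b^2)$, where $m_\wedge$ is the
exterior product. In particular,
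\begin{equation}\label{eq:xL}
(x^a)^L=y^a+\tfrac s2\,t^{ab}\iota_b.
\end{equation}
In $U_s$, the product of $e^{v_{\xi_1}}$ and $e^{v_{\xi_2}}$ is $e^{v_Z}$, where
\begin{equation}\label{eq:Z}
Z=s^{-1}\log(e^{s\xi_1}e^{s\xi_2})=\xi_1+\xi_2+\tfrac s2[\xi_1,\xi_2]+\cdots.
\end{equation}
Introduce the odd power series
$$ k_s(z)=\frac s2\coth\Big(\frac{sz}{2}\Big)-\frac1z. $$
Taking the terms of \eqref{eq:Z} linear in one of the variables, one finds
\begin{equation}\label{eq:uLR}
u_a^L-u_a^R=sL_a^S,\qquad
\hh(u_a^L+u_a^R)=v_b\,\big(1+\ad_Xk_s(\ad_X)\big)^b_a.
\end{equation}

\subsection{The differential}
Let $r_s$ be the formal power series on $\g$, with values in $\g\otimes\g$,
given by
$$ r_s(\xi)=k_s(\ad_\xi)\,t. $$
It is equivariant. Since $k_s$ is odd, it is skew-symmetric and takes values in
$[\g,\g]\otimes[\g,\g]$.

\begin{proposition}\label{prop:d}
There is a unique odd derivation $\dd_s$ of $\W_s$ with
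$$ \dd_sx^a=t^{ab}u_b-\hh f^a_{bc}x^bx^c,\qquad \dd_su_a=f^c_{ba}x^bu_c. $$
It is given by the formula
\begin{equation}\label{eq:ds}
\dd_s=y^aL_a^S+\dd_\wedge+v_b\,\big(t+\ad_Xr_s(X)\big)^{bc}\iota_c
-\frac{s^2}{24}\varphi^{abc}\iota_a\iota_b\iota_c.
\end{equation}
Furthermore $[\dd_s,\iota_a]=L_a$, and $\dd_0^2=0$.
\end{proposition}

\begin{proof}
Put $\iota^a=t^{ab}\iota_b$ and $\lambda^a=-\hh f^a_{bc}x^bx^c$. By
\eqref{eq:xL},
$$ (\lambda^a)^L=-\hh f^a_{bc}y^by^c-\tfrac s2f^a_{bc}y^b\iota^c
-\tfrac{s^2}{8}\varphi^{abc}\iota_b\iota_c. $$
Let $\delta=\dd_\wedge-\frac{s^2}{24}\varphi^{abc}\iota_a\iota_b\iota_c$. We
have $[\dd_\wedge,\iota_b]=L_b^\wedge$, and \eqref{eq:inv} gives
$t^{ab}L_b^\wedge=-f^a_{bc}y^b\iota^c$. Hence
$[\delta,(x^a)^L]=(\lambda^a)^L$. Now define
$$ \dd_s=L_b^S\,(x^b)^L+t^{bc}u_b^R\iota_c+\delta. $$
Then $\dd_s1=0$ and
\begin{align*}
[\dd_s,u_a^L]&=(f_{ba}^cx^bu_c)^L,\\
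[\dd_s,(x^a)^L]&=t^{ab}(sL_b^S+u_b^R)+(\lambda^a)^L=(t^{ab}u_b+\lambda^a)^L.
\end{align*}
It follows that $\dd_s$ is a derivation with the required values on
generators. Substituting \eqref{eq:xL} and \eqref{eq:uLR} gives \eqref{eq:ds},
from which $[\dd_s,\iota_a]=L_a$ is clear.

Finally, $\dd_0$ is the sum of the Chevalley--Eilenberg differential and
$t^{ab}v_a\iota_b$. Therefore
$$ \dd_0^2v_a=t^{be}f_{ba}^cv_ev_c,\qquad
\dd_0^2y^a=(t^{ab}f^c_{eb}+t^{bc}f^a_{eb})\,y^ev_c. $$
Both expressions vanish by \eqref{eq:inv}.
\end{proof}

Thus $W$ is a $\g$-differential algebra. For the other $\W_s$, the equation
$\dd_s^2=0$ will follow from Theorem \ref{th:chain}. We write $\dd$ for $\dd_s$
if no confusion is possible. The basic subalgebras of $W$ and $\W$ are
$(S\g)^\g$ and $(U\g)^\g$, with zero differential.

\begin{example}
If $t$ is non-degenerate, then $W$ is Cartan's Weil algebra and $\W$ is the
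algebra of \cite{am1,am2}. If $t=0$, then $W=C(\g,S\g)$ and $\W=C(\g,U\g)$.
Any other invariant in $S^2\g$ gives an intermediate case. Examples are the
square of the translation generators in a Euclidean or Poincar\'e algebra, the
square of a central element, or the Casimir tensor of the factor $\kk_1$ in a
product $\kk_1\times\kk_2$ with $\kk_1$ semisimple.
\end{example}

\section{The quantization map $\Q\colon W\to\W$}
In this section we show that all the $\W_s$ are isomorphic as
$\g$-differential spaces. Let
$$ J_s(\xi)=\det\Big(\frac{\sinh(s\ad_\xi/2)}{s\ad_\xi/2}\Big), $$
and define the \emph{quantization map} by
$$ \Q_s=e^{\sigma}\colon W\to\W_s,\qquad
\sigma=\hh\log J_s(X)+\hh r_s^{ab}(X)\,\iota_a\iota_b. $$
We put $\Q=\Q_1$. Note that $\Q_0$ is the identity. The map $\Q$ restricts to
the Duflo map (in its symmetric normalization) on $S\g\otimes1$, and to the
Chevalley map on $1\otimes\wedge\g^*$.

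\begin{theorem}\label{th:chain}
For every pair $(\g,t)$, the map $\Q_s$ is a linear isomorphism which commutes
with $\iota_a$ and $L_a$ and satisfies $\dd_s\circ\Q_s=\Q_s\circ\dd_0$. In
particular, $\W_s$ is a $\g$-differential algebra.
\end{theorem}

\begin{proof}
Only the equation $e^\sigma\dd_0e^{-\sigma}=\dd_s$ requires proof. The
computation follows the pattern of \cite{am1}. We drop the subscript $s$ from
$r$ and $J$.

The difference of the two sides anti-commutes with all $\iota_a$. Let $\Pi$ be
the projection onto $S\g\otimes1$. Since the maps
$\Pi\iota_{a_1}\cdots\iota_{a_k}$ have no common kernel, it is enough to compare
the two sides after composing with $\Pi$ on the left. We write $\equiv$ for
equality in this sense. Thus any operator beginning with a factor $y^a$ is
$\equiv0$.

In terms of the total Lie derivative,
$$ \dd_0=y^aL_a+\hh f_{ab}^cy^ay^b\iota_c+t^{ac}v_a\iota_c. $$
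Conjugation by $e^\sigma$ fixes $L_a$ and $\iota_a$. It takes $v_a$ to
$v_a+\p_a\sigma$, and $y^a$ to $y^a+\eta^a$, where
$\eta^a=[\sigma,y^a]=r^{ba}\iota_b$. We have
$[L_a,\eta^a]=-f^a_{ac}\eta^c=0$, because the linear form $\tr\ad$ vanishes on
$[\g,\g]$. Hence
$$ (y^a+\eta^a)L_a\equiv L_a\eta^a\equiv L_a^S\eta^a
=v_b(\ad_Xr)^{bc}\iota_c. $$
Also $(y^a+\eta^a)(y^b+\eta^b)\equiv r^{ba}+\eta^a\eta^b$. Collecting terms,
\begin{align*}
e^\sigma\dd_0e^{-\sigma}\equiv{}& v_b(t+\ad_Xr)^{bc}\iota_c
+\hh\big(t^{ac}\p_a\log J-f_{ab}^cr^{ab}\big)\iota_c\\
&+\hh\big(f_{ab}^cr^{pa}r^{qb}+t^{ac}\p_ar^{pq}\big)\iota_p\iota_q\iota_c.
\end{align*}
By Lemmas \ref{lem:J} and \ref{lem:YB} in the Appendix, the second term is zero
and the third is $-\frac{s^2}{24}\varphi^{pqc}\iota_p\iota_q\iota_c$. Comparison
with \eqref{eq:ds} completes the proof.
\end{proof}

\section{Ring structure}
In this section we compare the products of $W$ and $\W$.

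\subsection{The Kashiwara--Vergne equations}
Let $\xi_1,\xi_2\in\g$ be formal variables. For a $\g$-valued power series $F$
in these variables, $\p_iF$ denotes its $\End(\g)$-valued derivative with
respect to $\xi_i$. Let $Z$ be as in \eqref{eq:Z}, and put
$$ \kappa=J_s^{1/2}(\xi_1)\,J_s^{1/2}(\xi_2)\,J_s^{-1/2}(Z). $$
We use the solution of the Kashiwara--Vergne conjecture \cite{kv} in the
following form. It is ``version II'' of \cite[Section 2]{am3}; for the statement
over the rational numbers see \cite{at}.

\begin{theorem}[\cite{am3,at}]\label{th:KV}
There are Lie series $\beta_1,\beta_2$ in two variables, with rational
coefficients, having the following property. Put
$A_i=s^{-1}\beta_i(s\xi_1,s\xi_2)$, and for any finite-dimensional Lie algebra
let
$$ D=\sum_i[\xi_i,A_i]^a\frac{\p}{\p\xi_i^a},\qquad
\dv=\sum_i\tr(\ad_{\xi_i}\circ\,\p_iA_i). $$
Then
$$ \frac{\p Z}{\p s}=DZ,\qquad \frac{\p\kappa}{\p s}=(D+\dv)\kappa. $$
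\end{theorem}

\subsection{The homotopy}
Transport the product of $\W_s$ to $W$:
$$ \mu_s=\Q_s^{-1}\circ m\circ(\Q_s\otimes\Q_s)\colon W\otimes W\to W. $$
By Theorem \ref{th:chain} this is a homomorphism of $\g$-differential spaces,
and $\mu_0$ is the product of $W$. We attach the label $i=1,2$ to operators
acting on the $i$-th factor of $W\otimes W$, and define
$$ \Gamma_s=\sum_iA_i^a(X_1,X_2)\,\iota_a^i. $$
This operator is basic for the diagonal action, since the $A_i$ are
equivariant.

\begin{theorem}\label{th:ring}
For every pair $(\g,t)$,
\begin{equation}\label{eq:hom}
\frac{\p\mu_s}{\p s}=-[\dd,\mu_s\circ\Gamma_s].
\end{equation}
Consequently the maps $\Q\circ m$ and $m\circ(\Q\otimes\Q)$ from $W\otimes W$
to $\W$ are $\g$-homotopic. Their difference is $[\dd,h]$, where
$h=\Q\circ\int_0^1\mu_s\circ\Gamma_s\,ds$.
\end{theorem}

The proof makes use of the algebra $\mathcal F$ of formal power series in two
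non-commuting variables $a_1,a_2$, with coefficients in $\mathbb Q[s]$. We
evaluate its elements at $a_i=\ad_{\xi_i}$. The endomorphisms $\ad_Z$,
$\ad_{A_i}$, $\p_jZ$ and $\p_jA_i$ all arise in this way, from elements of
$\mathcal F$ that do not depend on $\g$.

\begin{lemma}\label{lem:faith}
Let $w\in\mathcal F$. Suppose that $w(\ad_{\xi_1},\ad_{\xi_2})\,t=0$ for all
pairs $(\g,t)$ over $\mathbb Q$ and all $s$. Then $w=0$.
\end{lemma}

\begin{proof}
Take $\g=\mathfrak{gl}_{N+1}$, with $t$ dual to the trace form. Then
$w(\ad_{\xi_1},\ad_{\xi_2})=0$. Restrict $\xi_1,\xi_2$ to $\mathfrak{gl}_N$ and
consider the action on the last column. It follows that each homogeneous
component of $w$ vanishes on all pairs of $N\times N$ matrices, for all $N$.
Hence it is zero.
\end{proof}

Let us call an expression
\begin{equation}\label{eq:univ}
\hh\sum_{i,j}(w_{ij}t)^{ab}\,\iota_a^i\iota_b^j
\end{equation}
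\emph{universal} if the $w_{ij}$ are elements of $\mathcal F$ independent of
$(\g,t)$. The transpose of $wt$ is $w^*t$, where $*$ is the anti-automorphism
of $\mathcal F$ with $a_i^*=-a_i$. Hence we can always arrange that
$w_{ji}=-w_{ij}^*$. Universal expressions are preserved by $\p/\p s$. They are
also preserved by $D$, which acts on $\mathcal F$ as the derivation
$a_i\mapsto[a_i,\ad_{A_i}]$.

\begin{proof}[Proof of Theorem \ref{th:ring}]
We have to show that the chain map
$$ \Psi=\frac{\p\mu_s}{\p s}+\mu_s\circ[\dd,\Gamma_s] $$
is zero. It suffices to evaluate it on the elements $E\omega$, where
$E=e^{v_{\xi_1}}\otimes e^{v_{\xi_2}}$ and
$\omega\in\wedge\g^*\otimes\wedge\g^*$. We first show that $\Psi$ is governed by
a universal expression, and then that this expression vanishes.

\emph{Step 1.} The product formulas of Section 3, together with
$\iota_a\circ m_\wedge=m_\wedge\circ(\iota_a^1+\iota_a^2)$, give
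\begin{equation}\label{eq:mu}
\mu_s(E\omega)=\kappa\,e^{v_Z}\,m_\wedge(e^\rho\omega).
\end{equation}
Here $\rho$ is the universal expression
$$ \rho=\hh\sum_ir_s^{ab}(\xi_i)\iota_a^i\iota_b^i
-\hh r_s^{ab}(Z)(\iota_a^1+\iota_a^2)(\iota_b^1+\iota_b^2)
-\tfrac s2t^{ab}\iota_a^1\iota_b^2. $$

Next we compute $[\dd,\Gamma_s]=\sum_i\big(A_i^aL_a^i+[\dd,A_i^a]\iota_a^i\big)$.
By \eqref{eq:ds} with $s=0$,
$$ [\dd,A_i^a]=\sum_j\Big((\p_jA_i\circ\ad_{X_j})^a_b\,y_j^b
-(\p_jA_i\,t)^{ab}\iota_b^j\Big). $$
Moreover $A_i^aL_a^{\wedge,i}=-(\ad_{A_i})^a_b\,y_i^b\iota_a^i$, and the
equivariance of $A_i$ says that $\ad_{A_i}=\sum_j\p_jA_i\circ\ad_{X_j}$. Thus
\begin{equation}\label{eq:dGamma}
\begin{split}
[\dd,\Gamma_s]={}&\sum_iA_i^aL_a^{S,i}
+\sum_{i,j}(\p_jA_i\circ\ad_{X_j})^a_b\,(y_j^b-y_i^b)\,\iota_a^i\\
&-\sum_{i,j}(\p_jA_i\,t)^{ab}\iota_b^j\iota_a^i.
\end{split}
\end{equation}

Consider the three sums in turn. We have
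\begin{equation}\label{eq:LE}
L_a^{S,i}E=[e_a,\xi_i]^c\frac{\p E}{\p\xi_i^c}.
\end{equation}
The operator $A_i^a(X_1,X_2)$ commutes with differential operators in the
variables $\xi_i$, and multiplies $E$ by $A_i^a(\xi_1,\xi_2)$. Hence the first
sum takes $E$ to
$$ \sum_i[e_a,\xi_i]^c\frac{\p}{\p\xi_i^c}(A_i^aE)=-(D+\dv)E. $$
By \eqref{eq:mu} and Theorem \ref{th:KV}, the contribution of this sum and of
$\p\mu_s/\p s$ to $\Psi(E\omega)$ is
$$ \Big(\frac{\p}{\p s}-D-\dv\Big)\big(\kappa\,e^{v_Z}m_\wedge(e^\rho\omega)\big)
=\kappa\,e^{v_Z}\,m_\wedge\Big(e^\rho\Big(\frac{\p\rho}{\p s}-D\rho\Big)\omega\Big). $$
For the second sum we use $m_\wedge\circ(y_j^b-y_i^b)=0$, which gives
$$ m_\wedge\circ e^\rho\,(y_j^b-y_i^b)=m_\wedge\circ e^\rho\,[\rho,y_j^b-y_i^b]. $$
The commutator has the form $\sum_l(w_lt)^{bc}\iota_c^l$ with
$w_l\in\mathcal F$. After substituting it for $y_j^b-y_i^b$, the second sum
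therefore becomes a universal expression. The third sum is universal as it
stands. We conclude that
\begin{equation}\label{eq:Psi}
\Psi(E\omega)=\kappa\,e^{v_Z}\,m_\wedge(e^\rho R\,\omega)
\end{equation}
for a universal expression $R$. Write $R$ in the form \eqref{eq:univ}, with
$w_{ji}=-w_{ij}^*$.

\emph{Step 2.} By \eqref{eq:Psi}, $\Psi(E\omega)=0$ if $\omega$ has degree at
most one, while
\begin{equation}\label{eq:Psi2}
\Psi(E\,y_i^ay_j^b)=-\kappa\,e^{v_Z}(w_{ij}t)^{ab}.
\end{equation}
Since $\Psi$ is a chain map, it annihilates
$$ \dd(E\,y_j^b)=\sum_i(L_a^{S,i}E)\,y_i^ay_j^b+E\,\dd_\wedge y_j^b
+(\text{terms of exterior degree }0). $$
Apply $\Psi$ to the right hand side, using \eqref{eq:LE} and \eqref{eq:Psi2}.
The result is $e^{v_Z}$ times a polynomial of degree at most one in the $v_c$.
The linear part of this polynomial is
$$ \kappa\,v_c\sum_i\big(\p_iZ\circ\ad_{\xi_i}\circ\,w_{ij}\,t\big)^{cb}. $$
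It must vanish, for all pairs $(\g,t)$. By Lemma \ref{lem:faith},
$$ (\p_1Z)\,a_1w_{1j}+(\p_2Z)\,a_2w_{2j}=0\quad\text{in }\mathcal F. $$
The series $\p_1Z$ and $\p_2Z$ have constant term $1$. Suppose that
$w_{1j},w_{2j}$ are not both zero, and let $w'_{1j},w'_{2j}$ be their components
in the lowest degree in which one of them is non-zero. Then
$a_1w'_{1j}+a_2w'_{2j}=0$. This is impossible, since the words in the two
summands begin with different letters. Hence $R=0$, which proves
\eqref{eq:hom}. The last assertion follows by integration.
\end{proof}

\begin{corollary}\label{cor:ring}
Let $\h\subseteq\g$ be a subalgebra and $B$ an $\h$-differential algebra. Then
$\Q\otimes1$ induces a ring isomorphism
$$ H\big((W\otimes B)_{\h\text{-basic}}\big)\to
   H\big((\W\otimes B)_{\h\text{-basic}}\big). $$
\end{corollary}

\begin{proof}
By Theorem \ref{th:chain}, $\Q\otimes1$ is an isomorphism between the
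$\h$-basic subcomplexes. The tensor product of $h$ with the multiplication of
$B$ takes pairs of $\h$-basic elements to $\h$-basic elements, and provides the
required homotopy.
\end{proof}

\begin{remark}
For $\h=\g$ and $B=\F$ this is Duflo's theorem. For $\h=\g$ compact and $t$
definite, it is the ring isomorphism between the two equivariant cohomologies
in \cite{am1}. For $t=0$ and $B=\F$ it identifies the relative cohomology rings
$H(\g,\h;S\g)$ and $H(\g,\h;U\g)$; the case $\h=0$ is the theorem of
\cite{ko,sh,pt}.
\end{remark}

\section{Higher homotopies}
In this section we assume that $t$ is non-degenerate, and continue $\Q$ to an
$A_\infty$-morphism. The following Lemma is a version for several arguments of
the rigidity theorem of \cite{am2}, and the idea of its proof is taken from
there.

\begin{lemma}\label{lem:acyclic}
The complex of basic linear maps $W^{\otimes n}\to\W$ vanishing on the unit
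element has zero cohomology.
\end{lemma}

\begin{proof}
Since $t$ is non-degenerate, $W^{\otimes n}$ is the free commutative
super-algebra on the generators $y_i^a$ and $\bar y_i^a=\dd y_i^a$. The
contractions are
$\iota_ay_i^b=\delta_a^b$ and $\iota_a\bar y_i^b=L_ay_i^b$. Let $S$ be the same
algebra, with the same $\dd$ and $L_a$, but with contractions
$$ \iota_ay_i^b=0,\qquad \iota_a\bar y_i^b=L_ay_i^b. $$
This is again a $\g$-differential algebra. The coproduct for which all
generators are primitive is a homomorphism of $\g$-differential algebras
$\Delta\colon W^{\otimes n}\to S\otimes W^{\otimes n}$, as one checks on
generators.

Let $\Phi\colon W^{\otimes n}\to\W$ be the $n$-fold product followed by $\Q$.
Convolution with $\Phi$ is a homomorphism of $\g$-differential spaces
$$ \Hom(S,\W)\to\Hom(W^{\otimes n},\W),\qquad
\psi\mapsto m\circ(\psi\otimes\Phi)\circ\Delta. $$
Since $\Phi(1)=1$, it preserves the value on the unit element, and it is
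bijective by induction on the polynomial degree. It therefore suffices to prove
the Lemma with $S$ in place of $W^{\otimes n}$.

The odd derivation $\epsilon$ of $S$ with $\epsilon\bar y_i^a=y_i^a$ and
$\epsilon y_i^a=0$ is basic, and $[\dd,\epsilon]$ acts as multiplication by $k$
on polynomials of degree $k$. Dividing $\epsilon$ by $k$, we obtain a basic
contracting homotopy for the part of $S$ of positive degree.
\end{proof}

\begin{theorem}\label{th:ainf}
If $t$ is non-degenerate, then $\Q$ is the first component of an equivariant
$A_\infty$-isomorphism $W\to\W$. Hence, for $\h$ and $B$ as in Corollary
\ref{cor:ring}, the differential algebras $(W\otimes B)_{\h\text{-basic}}$ and
$(\W\otimes B)_{\h\text{-basic}}$ are $A_\infty$-isomorphic.
\end{theorem}

\begin{proof}
Put $\Phi_1=\Q$. We construct by induction basic maps $\Phi_n$, $n\ge2$, which
satisfy \eqref{eq:ainf} and vanish on the unit element. The right hand side of
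\eqref{eq:ainf} is basic and closed. It vanishes on the unit element: for $n=2$
because $\Q(1)=1$, and for $n>2$ because every term involves some $\Phi_i$ with
$2\le i<n$. Lemma \ref{lem:acyclic} provides $\Phi_n$.

The tensor products of the $\Phi_n$ with the $n$-fold multiplication of $B$
form an $\h$-equivariant $A_\infty$-isomorphism $W\otimes B\to\W\otimes B$. It
restricts to the $\h$-basic subalgebras.
\end{proof}

\section{Nilpotent Lie algebras}
In this section we show that Theorem \ref{th:ainf}, unlike Theorem
\ref{th:ring}, does not extend to all pairs $(\g,t)$. We take $t=0$. Then
$\W_s=C(\g,U_s)$ is $\Z$-graded by the exterior degree.

\begin{theorem}\label{th:no}
Let $\g$ be a non-abelian nilpotent Lie algebra. Then the $\Z$-graded
differential algebras $C(\g,S\g)$ and $C(\g,U\g)$ are not quasi-isomorphic.
\end{theorem}

The plan is to recover from a quasi-isomorphism an isomorphism between the
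cohomology rings of two Lie algebras $\kk_0$ and $\kk_1$, and then to tell these
rings apart. Throughout, $\g$ is nilpotent of dimension $n$.

\subsection{Two categories of modules}
For $s=0,1$ let
$$ \kk_s=\g\otimes\F[\varepsilon]/(\varepsilon^2-s\varepsilon)
=\g\ltimes\varepsilon\g. $$
Thus $\kk_1\cong\g\times\g$, while $\kk_0$ is the semi-direct product of $\g$
with an abelian copy of its adjoint module. The enveloping algebra of
$\varepsilon\g$ is $U_s$. A $\kk_s$-module is the same as a $U_s$-module with a
compatible action of $\g$. In particular we have the module
$$ M_s=U\kk_s\otimes_{U\g}\F=U_s, $$
on which $\g$ acts by the adjoint action. For any $\kk_s$-module $N$, Shapiro's
lemma gives
\begin{equation}\label{eq:shapiro}
\Hom(M_s,N[i])=H^i(\g,N),
\end{equation}
where $\Hom$ is taken in the derived category of $\kk_s$-modules. Let $\T_s$ be
the thick subcategory of this derived category generated by $M_s$.

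\begin{lemma}\label{lem:morita}
If $C(\g,S\g)$ and $C(\g,U\g)$ are quasi-isomorphic, there is an $\F$-linear
equivalence of triangulated categories $\Theta\colon\T_1\to\T_0$ with
$\Theta(M_1)\cong M_0$.
\end{lemma}

\begin{proof}
Let $K=U\g\otimes\wedge\g$ be the standard resolution of the trivial
$\g$-module. It is a differential coalgebra in the category of $\g$-modules,
and $C(\g,U_s)$ is the convolution algebra $\Hom_\g(K,U_s)$. The complex
$P=U_s\otimes K\cong U\kk_s\otimes_{U\g}K$ is a finite free resolution of $M_s$.
The algebra $C(\g,U_s)$ acts on $P$ from the right, by
$$ (p\otimes k)\cdot\alpha=\sum\pm\,p\,\alpha(k')\otimes k'', $$
where $\sum k'\otimes k''$ is the coproduct of $k$. The resulting map
$C(\g,U_s)^{\mathrm{op}}\to\End_{\kk_s}(P)$ is a quasi-isomorphism, because its
composition with the quasi-isomorphism
$\End_{\kk_s}(P)\to\Hom_{\kk_s}(P,M_s)=C(\g,U_s)$ is the identity.

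By derived Morita theory \cite{ke}, the derived tensor product with $P$ is then
an equivalence from the category of perfect $C(\g,U_s)$-modules onto $\T_s$,
taking the free module of rank one to $M_s$. A quasi-isomorphism of
differential graded algebras induces an equivalence of their categories of
perfect modules which preserves the free module.
\end{proof}

\begin{proposition}\label{prop:point}
The trivial $\kk_1$-module $\F$ belongs to $\T_1$. Any equivalence $\Theta$ as
in Lemma \ref{lem:morita} takes it to a one-dimensional $\kk_0$-module.
\end{proposition}

\begin{proof}
The standard resolution of $\F$ by the free $U_1$-modules
$U_1\otimes\wedge^p\g$ is $\g$-equivariant, so that it is a resolution by
$\kk_1$-modules. Its term for $p=0$ is $M_1$. By Engel's theorem, each of the
other terms has a finite filtration with all quotients isomorphic to $M_1$.
Hence $\F\in\T_1$, and the cone of the augmentation $M_1\to\F$ is an iterated
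extension of objects $M_1[p]$ with $p\ge1$.

Let $N=\Theta(\F)$. We obtain a morphism $M_0\to N$ whose cone is an iterated
extension of objects $M_0[p]$ with $p\ge1$. It follows that $N$ is a bounded
complex without cohomology in positive degrees, and that $M_0\to H^0(N)$ is
surjective. Moreover, each $H^i(N)$ is a finite iterated extension of
subquotients of $M_0=S\g$. By Engel's theorem, any non-zero module of this kind
contains a non-zero $\g$-invariant vector. If $i$ is the smallest integer with
$H^i(N)\ne0$, we find that
$$ H^i(\g,\F)=\Hom(M_1,\F[i])\cong\Hom(M_0,N[i])=H^i(N)^\g\ne0. $$
Hence $i=0$. That is, $N$ is a module, and is the quotient of $S\g$ by a
$\g$-invariant ideal. In particular $N$ is a commutative algebra, on which $\g$
acts by locally nilpotent derivations.

By \eqref{eq:shapiro}, $H^i(\g,N)\cong H^i(\g,\F)$ for all $i$. For $i=0$ this
says that $N^\g=\F\cdot1$. Since $\g$ is unimodular, for $i=n$ it says that
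$N/\g N\ne0$. Suppose $N\ne\F\cdot1$, and choose $a\in N$ representing a
non-zero invariant vector of $N/\F\cdot1$. Then $\g a$ is a non-zero subspace
of $\F\cdot1$, so that $\zeta a=1$ for some $\zeta\in\g$. For every $b\in N$,
$$ b=\zeta\Big(\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}\,a^{k+1}\,\zeta^k(b)\Big), $$
the sum being finite. Thus $\g N=N$, a contradiction.
\end{proof}

\subsection{Comparison of cohomology rings}
\begin{lemma}\label{lem:rings}
If $\g$ is not abelian, the graded algebras $H(\kk_0,\F)$ and $H(\kk_1,\F)$ are
not isomorphic.
\end{lemma}

\begin{proof}
For any Lie algebra $\kk$ let $\mathcal E(\kk)$ be the kernel of the cup product
$\wedge^2H^1(\kk,\F)\to H^2(\kk,\F)$. It is a space of skew-symmetric forms on
$H^1(\kk,\F)^*=\kk/[\kk,\kk]$. Explicitly, it consists of the forms
$\alpha([\cdot,\cdot])$, where $\alpha\in\kk^*$ vanishes on $[\kk,[\kk,\kk]]$.
If $\mathcal E(\kk)\ne0$, let $\nu(\kk)$ be the dimension of the span of its
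non-zero elements of smallest rank. This number depends only on the graded
algebra $H(\kk,\F)$.

Since $\g$ is nilpotent and non-abelian, $\mathcal E(\g)\ne0$ and $\nu(\g)>0$.
Let $V=\g/[\g,\g]$. In both cases $\kk_s/[\kk_s,\kk_s]\cong V\oplus V$. The
spaces $\mathcal E(\g\times\g)$ and $\mathcal E(\kk_0)$ consist, respectively, of
the forms with block matrices
$$ \begin{pmatrix}\omega&0\\0&\omega'\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\omega&\omega'\\\omega'&0\end{pmatrix},
\qquad\omega,\omega'\in\mathcal E(\g). $$
The rank of the first matrix is the sum of the ranks of $\omega$ and $\omega'$.
Hence $\nu(\kk_1)=2\nu(\g)$. The rank of the second matrix is at least twice
that of $\omega'$, so that the smallest non-zero rank is attained only for
$\omega'=0$. Hence $\nu(\kk_0)=\nu(\g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:no}]
For a one-dimensional module $N$ over a Lie algebra $\kk$, the graded algebra
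$\bigoplus_i\Hom(N,N[i])$ is isomorphic to $H(\kk,\F)$. By Lemma
\ref{lem:morita} and Proposition \ref{prop:point}, a quasi-isomorphism would
therefore give $H(\kk_1,\F)\cong H(\kk_0,\F)$, contradicting Lemma
\ref{lem:rings}.
\end{proof}

\subsection{Forgetting the grading}
The morphism in Theorem \ref{th:ainf} is only $\Z_2$-graded. We now show that
for $t=0$ this additional freedom is of no help.

\begin{corollary}\label{cor:no}
Let $\g$ be non-abelian and nilpotent, and $t=0$. Then $\Q$ is not the first
component of any $\Z_2$-graded $A_\infty$-morphism $W\to\W$, equivariant or not.
\end{corollary}

\begin{proof}
Suppose $\Phi$ is such a morphism, viewed as an isomorphism of bar
constructions. Let $b$ denote the bar differentials, and $G$ the coderivations
acting as multiplication by the degree, so that $[G,b]=b$. Then
$$ \theta=\Phi^{-1}G\,\Phi-G $$
is an even coderivation commuting with $b$. So are its homogeneous parts
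$\theta^{(w)}$, where $w$ is the degree. Since $W$ and $\W$ are concentrated in
finitely many degrees, only finitely many $w$ occur for each tensor length.

Suppose that $\Phi_1,\ldots,\Phi_{k-1}$ have degree zero as maps on the bar
construction. This holds for $k=2$, since $\Q=\Duf\otimes1$ for $t=0$. From
$\Phi\theta=G\Phi-\Phi G$ we see that the components $\theta_j$ vanish for
$j<k$, and that $\Phi_1\theta_k=\sum_ww\,\Phi_k^{(w)}$. The coderivation
$\eta=\sum_{w\ne0}w^{-1}\theta^{(w)}$ lowers the tensor length, so that
$e^{-\eta}$ is an automorphism of the bar construction of $W$. Replacing $\Phi$
with $\Phi\circ e^{-\eta}$ leaves $\Phi_1,\ldots,\Phi_{k-1}$ unchanged, and
replaces $\Phi_k$ with $\Phi_k^{(0)}$.

Repeating this for $k=2,3,\ldots$, we obtain in the limit a $\Z$-graded
$A_\infty$-isomorphism. This contradicts Theorem \ref{th:no}.
\end{proof}

\begin{remark}
Let $\mathfrak n$ be the Heisenberg algebra. Then
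$\g=\mathfrak n\ltimes\mathfrak n^*$ is nilpotent and carries a non-degenerate
invariant tensor $t$. For this Lie algebra, the quantization map for the tensor
$ct$ extends to an $A_\infty$-isomorphism if and only if $c\ne0$.
\end{remark}

\begin{remark}
Some hypothesis on $\g$ is needed in Theorem \ref{th:no}. If $\g$ is reductive,
the inclusions of $(S\g)^\g\otimes\wedge\g^*$ into $C(\g,S\g)$ and of
$(U\g)^\g\otimes\wedge\g^*$ into $C(\g,U\g)$ are quasi-isomorphisms, and these
two subalgebras are isomorphic by Duflo's theorem. We do not know a
characterization of all pairs $(\g,t)$ for which $\Q$ extends to an
$A_\infty$-isomorphism.
\end{remark}

\appendix
\section{Properties of the tensor $r$}
Here we prove the two identities used for Theorem \ref{th:chain}. For
non-degenerate $t$ they are known: see \cite{am1} for the compact case, where the
second one is the classical dynamical Yang--Baxter equation of \cite{ev}. We give
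proofs that do not involve the inverse of $t$. We write $k,r,J$ for
$k_s,r_s,J_s$.

\begin{lemma}\label{lem:J}
We have $t^{ac}\p_a\log J=f_{ab}^c\,r^{ab}$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $\sinh(sz/2)/(sz/2)$ is $k(z)$. Hence
$$ \p_a\log J=\tr\big(\ad_{e_a}k(\ad_\xi)\big)=f_{ad}^b\,k(\ad_\xi)^d_b. $$
By \eqref{eq:inv}, $t^{ac}f_{ad}^b=f^c_{da}t^{ab}$. The left hand side is
therefore $f^c_{da}\,k(\ad_\xi)^d_b\,t^{ba}=f^c_{da}r^{da}$.
\end{proof}

\begin{lemma}\label{lem:YB}
We have
$$ \big(f_{ab}^cr^{pa}r^{qb}+t^{ac}\p_ar^{pq}\big)\iota_p\iota_q\iota_c
=-\frac{s^2}{12}\varphi^{pqc}\iota_p\iota_q\iota_c. $$
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ denote the action of $\ad_\xi$ on the three factors of
$\g^{\otimes3}$. These operators commute, and $(z_1+z_2+z_3)\varphi=0$. By the
definition of $\varphi$,
$$ f_{ab}^cr^{pa}r^{qb}=\big(k(z_1)k(z_2)\varphi\big)^{pqc}. $$
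Since $t^{ac}f^p_{ab}t^{bq}=-\varphi^{pqc}$, the invariance of $t$ gives
$$ t^{ac}\p_a(\ad_\xi^lt)^{pq}
=-\sum_{i+j=l-1}\big(z_1^i(-z_2)^j\varphi\big)^{pqc}. $$
Recalling that $k$ is odd, we find that the tensor on the left hand side of the
Lemma is $F(z_1,z_2)\varphi$, where $F$ is the power series
$$ F(z_1,z_2)=k(z_1)k(z_2)-\frac{k(z_1)+k(z_2)}{z_1+z_2}. $$

Both $\varphi$ and $\iota_p\iota_q\iota_c$ are invariant under cyclic
permutations. Hence it suffices to show that the cyclic sum of $F$ equals
$-s^2/4$ on the plane $z_1+z_2+z_3=0$. Put $c_i=\frac s2\coth(sz_i/2)$. On this
plane,
$$ F(z_1,z_2)=\Big(c_1-\frac1{z_1}\Big)\Big(c_2-\frac1{z_2}\Big)
+\frac1{z_3}\Big(c_1+c_2-\frac1{z_1}-\frac1{z_2}\Big). $$
In the cyclic sum the terms $c_i/z_j$ cancel. The terms $1/(z_iz_j)$ add up to
a multiple of $(z_1+z_2+z_3)/(z_1z_2z_3)=0$. What remains is
$c_1c_2+c_2c_3+c_3c_1$, which equals $-s^2/4$ by the addition formula for
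$\coth$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am1} A.~Alekseev and E.~Meinrenken, \emph{The non-commutative Weil
algebra}, Invent. Math. \textbf{139} (2000), 135--172.

\bibitem{am2} A.~Alekseev and E.~Meinrenken, \emph{Lie theory and the
Chern--Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005),
303--338.

\bibitem{am3} A.~Alekseev and E.~Meinrenken, \emph{On the Kashiwara--Vergne
conjecture}, Invent. Math. \textbf{164} (2006), 615--634.

\bibitem{at} A.~Alekseev and C.~Torossian, \emph{The Kashiwara--Vergne
conjecture and Drinfeld's associators}, Ann. of Math. \textbf{175} (2012),
415--463.

\bibitem{alm} J.~Alm, \emph{Two-colored noncommutative Gerstenhaber formality
and infinity Duflo isomorphism}, arXiv:1104.2194.

\bibitem{alme} J.~Alm and S.~Merkulov, \emph{Grothendieck--Teichm\"uller group
and Poisson cohomologies}, J. Noncommut. Geom. \textbf{9} (2015), 185--214.

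\bibitem{du} M.~Duflo, \emph{Op\'erateurs diff\'erentiels bi-invariants sur un
groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 265--288.

\bibitem{ev} P.~Etingof and A.~Varchenko, \emph{Geometry and classification of
solutions of the classical dynamical Yang--Baxter equation}, Comm. Math. Phys.
\textbf{192} (1998), 77--120.

\bibitem{fe} M.~Felder, \emph{On a homotopy version of the Duflo isomorphism},
arXiv:1712.06977.

\bibitem{kv} M.~Kashiwara and M.~Vergne, \emph{The Campbell--Hausdorff formula
and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978), 249--272.

\bibitem{ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm.
Sup. \textbf{27} (1994), 63--102.

\bibitem{ko} M.~Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{le} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories},
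thesis, Universit\'e Paris 7, 2003.

\bibitem{lsx} H.-Y.~Liao, M.~Sti\'enon and P.~Xu, \emph{Duflo--Kontsevich-type
isomorphisms for Tamarkin--Tsygan calculi of dg manifolds}, arXiv:2608.07362.

\bibitem{na} F.~Naef, \emph{Poisson brackets in Kontsevich's ``Lie world''},
arXiv:1608.08886.

\bibitem{pt} M.~Pevzner and C.~Torossian, \emph{Isomorphisme de Duflo et la
cohomologie tangentielle}, J. Geom. Phys. \textbf{51} (2004), 487--506.

\bibitem{sh} B.~Shoikhet, \emph{Tsygan formality and Duflo formula}, Math. Res.
Lett. \textbf{10} (2003), 763--775.

\end{thebibliography}

\end{document}
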